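\documentclass[final,3p,times]{elsarticle}
\usepackage{amssymb,amsthm,amsmath,enumerate,hyperref}
\biboptions{sort&compress,square,numbers}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\begin{frontmatter}

\title{Reachability and invariant densities for Lipschitz semiflows with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that piecewise deterministic Markov processes with Lipschitz characteristics can be classified like Markov chains on a countable set, by communicating classes and periods. No rank or bracket condition is needed. On every closed communicating class the process is irreducible in the sense of Harris and has at most one invariant probability measure. If the jumps are bi-Lipschitz, the class has an integer dimension, and this measure has a strictly positive density with respect to the Hausdorff measure of that dimension. The group generated by the durations of closed paths decides whether the semigroup is asymptotically stable and whether it is partially integral. The results fail for H\"older continuous jumps. Sard's theorem is false in this setting, and we replace it by a covering lemma based on the Brouwer degree.
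\end{abstract}

\end{frontmatter}

\section{Introduction}\label{s:intro}

Semiflows with jumps are the piecewise deterministic Markov processes (PDMPs) of Davis \cite{davis} that have no active boundary. Between jumps such a process solves $x'=g(x)$. It jumps with intensity $\varphi(x)$, and a jump from $x$ leads to $T_\theta(x)$, where $\theta$ is drawn with density $p_\theta(x)$. One would like to read from these characteristics whether an invariant density exists, whether it is unique, and whether it attracts all other densities. For a Markov chain on a countable set such questions are organized by communicating classes and periods. For PDMPs the available criteria, such as those of Biedrzycka and Tyran-Kami\'nska \cite{btk}, require in addition that a certain Jacobian matrix has full rank. We prove that the Markov chain picture holds without this requirement as soon as the characteristics are Lipschitz.

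We work under the following assumptions.
\begin{enumerate}[\upshape({A}1)]
\item The field $g\colon\R^d\to\R^d$ is locally Lipschitz, and $E\subseteq\R^d$ is a Borel set. For $x\in E$ the solution $\pi_tx$ starting at $x$ exists and stays in $E$ for all $t\ge0$.
\item The set $\Theta$ is a countable disjoint union of open subsets of Euclidean spaces, each with its Lebesgue measure. Single points with unit mass are allowed. The map $(\theta,x)\mapsto T_\theta(x)\in E$ is locally Lipschitz on $\Theta\times E$.
\item The intensity $\varphi\ge0$ is continuous. The function $(\theta,x)\mapsto p_\theta(x)\ge0$ is lower semicontinuous, and $\int_\Theta p_\theta(x)\,d\theta=1$.
\end{enumerate}
The intensity may vanish, the process may explode, and the maps $T_\theta$ need not be injective. We call the jumps \emph{bi-Lipschitz} if every point of $\Theta\times E$ has a neighborhood on which $|T_\theta(x)-T_\theta(y)|\ge c|x-y|$ for some $c>0$. To include random switching, one may replace $\R^d$ by $\R^d\times I$ with $I$ countable. Nothing changes, because each of our arguments about Lipschitz maps takes place in one copy of $\R^d$.

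Let $X(t)$ be the process, defined up to its explosion time $t_\infty$, and put
\[
P_t(x,C)=\mathbb{P}_x(X(t)\in C,\ t<t_\infty),\qquad R(x,C)=\int_0^\infty e^{-t}P_t(x,C)\,dt .
\]
A \emph{control} is a sequence $u=(s_1,\theta_1,\dots,s_n,\theta_n,s_{n+1})$ with $n\ge0$, $s_j>0$ and $\theta_j\in\Theta$. Its duration and the endpoint of the path it defines from $x$ are
\[
\ell(u)=s_1+\dots+s_{n+1},\qquad F_u(x)=\pi_{s_{n+1}}T_{\theta_n}\pi_{s_n}\cdots T_{\theta_1}\pi_{s_1}x .
\]
Let $x_j$ be the position just before the $j$th jump of this path, and let $\Phi$ be the integral of $\varphi$ along the path. The weight of the control is $w(u,x)=e^{-\Phi}\prod_{j=1}^n\varphi(x_j)p_{\theta_j}(x_j)$. The construction of the process gives, for Borel $f\ge0$,
\begin{equation}\label{e:paths}
\int_0^\infty\!\!\int_E f(y,t)\,P_t(x,dy)\,dt=\int f(F_u(x),\ell(u))\,w(u,x)\,du .
\end{equation}
The set of controls \emph{admissible} at $x$ and the set of points \emph{reachable} from $x$ are
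\[
U(x)=\{u:w(u,x)>0\},\qquad \A(x)=\{F_u(x):u\in U(x)\}.
\]
A nonempty set $D$ is a \emph{closed communicating class} if $\A(x)=D$ for all $x\in D$. As for Markov chains, the word ``closed'' has no topological meaning here. A \emph{loop} at $x$ is a control $u\in U(x)$ with $F_u(x)=x$. The \emph{period group} $\Gamma$ of $D$ is the subgroup of $\R$ generated by the durations of the loops at a point of $D$. It does not depend on the point, because a loop at $y$ can be inserted into a loop at $x$ that passes through $y$.

We write $\Hk^k$ for the $k$-dimensional Hausdorff measure and $\Leb$ for the Lebesgue measure. The main theorem reads as follows.

\begin{theorem}\label{t:main}
Let $D$ be a closed communicating class. There is a nonzero $\sigma$-finite measure $m$ on $D$ such that
\begin{equation}\label{e:irr}
m\ll R(x,\cdot)\quad\text{for every }x\in D,\qquad mP_t\ll m\quad\text{for every }t\ge0 .
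\end{equation}
The process induces a substochastic semigroup $\{P(t)\}_{t\ge0}$ on $L^1=L^1(D,m)$, and the following hold.
\begin{enumerate}[\upshape(1)]
\item If the jumps are bi-Lipschitz, there is an integer $k$ such that $D$ is covered by countably many Lipschitz images of $k$-dimensional balls, and one can take $m=\Hk^k|_D$. In particular, one can take $m=\Leb|_D$ if $\Leb(D)>0$.
\item There is at most one invariant probability measure on $D$, and it has a density $f_*$ with $f_*>0$ a.e. If there is none and $D$ is locally compact, then the semigroup is sweeping: $\int_CP(t)f\,dm\to0$ for all $f\in L^1$ and all compact $C\subseteq D$.
\item Suppose that $f_*$ exists. The semigroup is asymptotically stable, that is, $\|P(t)f-f_*\|\to0$ for every density $f$, if and only if $\Gamma$ is dense in $\R$. Otherwise $\Gamma=\tau\Z$ with $\tau>0$. There is then a Borel map $\chi\colon D\to\R/\tau\Z$ such that for each $f\in L^1$ and some $\rho\in L^1(\R/\tau\Z)$,
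\[
\lim_{t\to\infty}\|P(t)f-\rho(\chi-t)f_*\|=0 .
\]
\item Either $\Gamma$ is countable and $P_t(x,\cdot)\perp m$ for all $x\in D$ and $t>0$, or $\Gamma=\R$ and the semigroup is partially integral. In the second case, if $f_*$ exists, then $P_t(x,\cdot)\to f_*m$ in total variation for $m$-a.e.\ $x$.
\end{enumerate}
\end{theorem}

Here \emph{partially integral} means that some $P(t)$ dominates a nonzero kernel operator. The second theorem concerns the whole space $E$ and shows that reachability is also necessary. Call the process \emph{Harris irreducible} if there is a nonzero $\sigma$-finite measure $\psi$ with $\psi\ll R(x,\cdot)$ for all $x\in E$. Put
\[
D_*=\bigcap_{x\in E}\A(x),\qquad N=\{x\in E:\Leb(\A(x))=0\}.
\]
If $D_*$ is nonempty, it is a closed communicating class.

\begin{theorem}\label{t:global}
\begin{enumerate}[\upshape(1)]
\item The process is Harris irreducible if and only if $D_*\neq\emptyset$ and $R(x,D_*)>0$ for all $x\in E$. In that case $D_*$ carries every invariant probability measure.
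\item If the jumps are bi-Lipschitz, then the part of any invariant probability measure that is singular with respect to $\Leb$ is carried by $N$. Thus, if all reachable sets have positive volume, every invariant probability measure has a density.
\item If the jumps are bi-Lipschitz, then the process is Harris irreducible with some $\psi\ll\Leb$ if and only if $N=\emptyset$ and some $x_*\in E$ lies in the closure of every $\A(x)$. In that case $D_*$ is open. If moreover $g(x_*)=0$, then the period group of $D_*$ is dense.
\end{enumerate}
\end{theorem}

For smooth switching systems, uniqueness and absolute continuity were proved in \cite{bh,blmz} under a H\"ormander condition at an accessible point; see \cite{bt} for later developments. Theorem~\ref{t:global}(3) replaces that condition by a necessary one that involves no derivatives. For semiflows with jumps, \cite{btk} obtains a positive invariant density from a rank condition on the post-jump chain, the absence of absorbing sets, and recurrence assumptions. Asymptotic stability is then deduced from a second rank condition and the theorem of Pich\'or and Rudnicki \cite{pr} on partially integral semigroups. Under (A1)--(A3), Theorem~\ref{t:main} removes both rank conditions and also covers semigroups that are not partially integral. Degenerate jumps were treated by integration by parts in \cite{loch}.

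The link between controllability and irreducibility is classical for smooth systems \cite{mc,shir}. There Sard's theorem produces a point of full rank as soon as a reachable set has positive volume. For families of $C^1$ vector fields, Sussmann \cite{suss} and Grasse \cite{grasse} reached full rank by a maximal rank argument, in the spirit of Krener \cite{krener}, which rests on the constant rank theorem. Neither tool is available for Lipschitz maps. Indeed, Kaufman \cite{kaufman} constructed a $C^1$ map of a cube onto a square whose rank is everywhere at most one. The results for Lipschitz Markov chains that we know of \cite{gda} keep a rank hypothesis, stated in terms of Clarke's derivative. We borrow the idea of maximizing the rank. The new ingredient is Lemma~\ref{l:cover}, which says that parallel slices of maximal rank cover the same points. It applies in every dimension $k\le d$ and to non-invertible jumps. Once Harris irreducibility is known, a lattice/non-lattice alternative is to be expected from Markov renewal theory \cite{als}. The point of parts (3) and (4) of Theorem~\ref{t:main} is that the alternative is decided by the deterministic group $\Gamma$.

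The theorems have limits. Sweeping must still be excluded in each model, for instance by a Lyapunov function. Exact reachability cannot be weakened to approximate reachability, since there are analytic minimal flows with several invariant measures, obtained by suspending the examples of \cite{furst}. When the reachable sets are null, a Lebesgue density may exist for other reasons, as it does for some Bernoulli convolutions, and we do not decide when.

Section~\ref{s:rank} contains the covering lemma. Section~\ref{s:exist} derives irreducibility, uniqueness and absolute continuity, and Section~\ref{s:asym} treats the long time behavior. In Section~\ref{s:ex} we apply the results to gene expression with bursting and show that the Lipschitz assumption cannot be replaced by H\"older continuity of any order below one.

\section{Lipschitz maps of bounded rank}\label{s:rank}

We use Rademacher's theorem, the area formula and Kirszbraun's extension theorem \cite{federer}, together with the basic properties of the Brouwer degree. By convention $\R^0=\{0\}$, and $\Hk^0$ is the counting measure.

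Let $O\subseteq\R^n$ be open and let $\Psi\colon O\to\R^d$ be locally Lipschitz. We denote by $\rk\Psi$ the largest $j$ such that $D\Psi$ has rank $j$ on a set of positive measure. The same definition applies when $O$ is a countable disjoint union of open sets of various dimensions. The first lemma detects the rank on a single slice, even though the slice may be a null set.

\begin{lemma}\label{l:degree}
Let $\Omega\subset\R^j$ be bounded and open, $j\ge1$. Let $\sigma\colon\R^j\to\R^n$ be affine with $\sigma(\overline\Omega)\subset O$, and let $G\colon\R^d\to\R^j$ be Lipschitz. If $\deg(G\circ\Psi\circ\sigma,\Omega,b)\ne0$ for some $b\notin G\circ\Psi\circ\sigma(\partial\Omega)$, then $\rk\Psi\ge j$.
\end{lemma}

\begin{proof}
For small $e\in\R^n$ the map $h_e(\xi)=G(\Psi(\sigma(\xi)+e))$ has the same nonzero degree at all points near $b$. Hence $h_e(\Omega)$ has positive measure. By the area formula, $\det Dh_e\neq0$ on a set of positive measure.

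Suppose that $\rk\Psi<j$. By Fubini's theorem we can choose a small $e$ such that, for a.e.\ $\xi\in\Omega$, the map $\Psi$ is differentiable at $\sigma(\xi)+e$ with rank less than $j$. For such $\xi$ there is a unit vector $\zeta$ with
\[
\Psi(\sigma(\xi+s\zeta)+e)-\Psi(\sigma(\xi)+e)=o(s).
\]
Since $G$ is Lipschitz, $Dh_e(\xi)\zeta=0$ whenever $Dh_e(\xi)$ exists. Thus $\det Dh_e=0$ a.e., a contradiction.
\end{proof}

In what follows $B$ is the closed ball of radius $r$ about the origin of $\R^k$, and $L\colon\R^k\to\R^n$ is linear. We write $[p,q]$ for the segment joining $p$ and $q$.

\begin{lemma}\label{l:cover}
Assume that $\rk\Psi\le k$ and $[p,q]+LB\subset O$. Suppose that a Lipschitz map $G\colon\R^d\to\R^k$ satisfies, for all $\xi\in B$ and $p'\in[p,q]$,
\begin{align}
|G(\Psi(p+L\xi))-\xi|&\le|\xi|/2,\label{e:c1}\\
|G(\Psi(p'+L\xi))-G(\Psi(p+L\xi))|&<r/2.\label{e:c2}
\end{align}
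Then $\Psi(p)\in\Psi(q+LB)$.
\end{lemma}

\begin{proof}
The set $S=\Psi(q+LB)$ is compact. Suppose that $\eta=\dist(\Psi(p),S)>0$. Put $p_s=q+s(p-q)$, and define two maps from $B\times[0,1]$ to $\R^k\times\R$ by
\[
h(\xi,s)=\bigl(G(\Psi(p_s+L\xi)),\ \dist(\Psi(p_s+L\xi),S)\bigr),\qquad h_0(\xi,s)=(\xi,s\eta).
\]
We check that no convex combination of $h$ and $h_0$ takes the value $b=(0,\eta/2)$ on the boundary of $B\times[0,1]$.
\begin{itemize}
\item If $|\xi|=r$, the first component differs from $\xi$ by less than $r$, by \eqref{e:c1} and \eqref{e:c2}. So it is not zero.
\item If $s=0$, the second component is zero.
\item If $s=1$, the first component vanishes only at $\xi=0$, by \eqref{e:c1}. There the second component equals $\eta$.
\end{itemize}
Hence $h$ has degree one at $b$. Lemma~\ref{l:degree}, applied to the Lipschitz map $(G,\dist(\cdot,S))$, gives $\rk\Psi\ge k+1$. This is a contradiction.
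\end{proof}

Condition \eqref{e:c1} is easy to meet. If $\Psi$ is differentiable at $p$ with rank $k$, choose $L$ so that $D\Psi(p)L$ is injective, and choose an affine $G$ with $G(\Psi(p)+D\Psi(p)L\xi)=\xi$. Then \eqref{e:c1} holds for all small $r$.

The last lemma turns a covering into a lower bound for a measure.

\begin{lemma}\label{l:minor}
Let $W\subset\R^n$ be an open ball and let $\Psi$ be $\Lambda$-Lipschitz on $W+LB$. Let $M$ be a Borel set with $M\subseteq\Psi(v+LB)$ for all $v\in W$. Then, for all Borel sets $C$,
\[
\Leb\{u\in W+LB:\Psi(u)\in C\}\ge c\,\Hk^k(C\cap M),
\]
where $c>0$ depends only on $W$, $L$, $B$ and $\Lambda$.
\end{lemma}

\begin{proof}
For each $v\in W$ we have $\Hk^k(C\cap M)\le(\Lambda\|L\|)^k\Leb\{\xi\in B:\Psi(v+L\xi)\in C\}$. Integrate over $v\in W$ and exchange the order of integration.
\end{proof}

\section{Irreducibility and absolute continuity of invariant measures}\label{s:exist}

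The map $(u,x)\mapsto F_u(x)$ is locally Lipschitz, and $w$ is lower semicontinuous. Hence $U(x)$ is open and $\A(x)$ is $\sigma$-compact. By \eqref{e:paths}, the measure $R(x,\cdot)$ is carried by $\A(x)$. Since
\begin{equation}\label{e:Rn}
R^n=\int_0^\infty\frac{t^{n-1}e^{-t}}{(n-1)!}\,P_t\,dt,
\end{equation}
the measures $R^n(x,\cdot)$, $n\ge1$, all have the same null sets.

We write $av$ for the control $a$ followed by the control $v$, so that $F_{av}=F_v\circ F_a$. The last time of $a$ and the first time of $v$ are added. The map $(a,v)\mapsto av$ is locally the restriction of a linear surjection, so preimages of null sets are null.

Let $\Psi_x(u)=F_u(x)$ for $u\in U(x)$, and put $\kappa(x)=\rk\Psi_x$. The map $(a,v)\mapsto F_{av}(x)$, defined on the open set where $a\in U(x)$ and $v\in U(F_a(x))$, has rank at most $\kappa(x)$. We call $v\in U(x)$ \emph{regular} for $x$ if $\Psi_x$ is differentiable at $v$ with rank $\kappa(x)$. The regular controls form a set of positive measure.

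\begin{lemma}\label{l:mono}
If $y\in\A(x)$, then $\kappa(y)\le\kappa(x)$. In particular, $\kappa$ is constant on every closed communicating class.
\end{lemma}

\begin{proof}
Let $y=F_a(x)$ with $a\in U(x)$, and assume $\kappa(y)\ge1$. Let $v$ be regular for $y$, and choose $L$, $r$, $G$ satisfying \eqref{e:c1} for $\Psi_y$ at $v$. The map $\xi\mapsto G(F_{a(v+L\xi)}(x))$ has degree one at $0$. Now apply Lemma~\ref{l:degree}.
\end{proof}

The next result takes the place of the rank condition. The control $a_0$ in it is arbitrary, so no differentiability is required along the path from $x_0$ to $x$.

\begin{proposition}\label{p:key}
Let $x\in E$, $k=\kappa(x)$ and $\varepsilon>0$. Let $A_0$ be a set of regular controls for $x$ of positive measure. There are a compact set $A\subseteq A_0$ of positive measure, an open set $W'$ of controls whose durations differ by less than $\varepsilon$, and $c>0$ with the following properties.
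\begin{enumerate}[\upshape(a)]
\item The set $M=\Psi_x(A)$ lies in a Lipschitz image of a $k$-dimensional ball, and $0<\Hk^k(M)<\infty$.
\item Call a point $y$ \emph{good} if $W'\subseteq U(y)$, $M\subseteq\A(y)$, and for all Borel sets $C$
\begin{equation}\label{e:good}
\Leb\{u\in W':F_u(y)\in C\}\ge c\,\Hk^k(C\cap M),\qquad R(y,C)\ge c\,\Hk^k(C\cap M).
\end{equation}
Then $x$ is good. If $\kappa(x_0)=k$, $a_0\in U(x_0)$ and $F_{a_0}(x_0)=x$, then $F_a(x_0)$ is good for all $a$ in some closed ball $Q\subset U(x_0)$ about $a_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We can choose an inclusion $L$ of $k$ control coordinates and a projection $\Pi$ onto $k$ coordinates of $\R^d$ such that $J(v)=\Pi D\Psi_x(v)L$ is invertible on a subset of $A_0$ of positive measure. Put $G_v(y)=J(v)^{-1}\Pi(y-\Psi_x(v))$. On a smaller set $A_1$, still of positive measure, all the maps $G_v$ are $b$-Lipschitz for one $b>0$, and for one $r>0$ we have
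\begin{equation}\label{e:unif}
|G_v(\Psi_x(v+L\xi))-\xi|\le|\xi|/2,\qquad v\in A_1,\ |\xi|\le r .
\end{equation}

Let $v_0\in A_1$ be a density point. Decrease $r$ and choose a neighborhood $V$ of $x$ in $E$ so that, for $|u-v_0|\le2r$ and $y\in V$, the map $F$ is Lipschitz, $w$ is bounded away from zero, and $\ell$ varies by less than $\varepsilon$. Next choose an open ball $W$ about $v_0$ of radius less than $r/2$, and decrease $V$, so that
\[
|F_{v+L\xi}(y)-F_{v'+L\xi}(x)|<\frac r{2b},\qquad v,v'\in W,\ \xi\in B,\ y\in V .
\]
Let $A\subseteq A_1\cap W$ be compact and of positive measure, and let $W'=W+LB$.

Given $x_0$ and $a_0$, take $Q$ so small that $F_a(x_0)\in V$ for $a\in Q$. The map $(a,v)\mapsto F_{av}(x_0)$ has rank at most $k$. For $a\in Q$, $v\in W$ and $v'\in A$, apply Lemma~\ref{l:cover} to this map with $p=(a_0,v')$, $q=(a,v)$ and $G=G_{v'}$. We obtain
\[
M\subseteq\{F_{v+L\xi}(y):\xi\in B\},\qquad v\in W,
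\]
for $y=F_a(x_0)$. The same argument applied to $\Psi_x$ gives this inclusion for $y=x$. Lemma~\ref{l:minor} and \eqref{e:paths} now give (b). The inclusion also gives all of (a) except that $\Hk^k(M)>0$.

By Fubini's theorem, some slice $\{\xi:v'+L\xi\in A\}$ has positive measure. By \eqref{e:unif}, any two points $v$ and $v+L\xi$ of $A$ satisfy $|\Psi_x(v+L\xi)-\Psi_x(v)|\ge|\xi|/(2b)$. Hence $\Hk^k(M)>0$.
\end{proof}

For bi-Lipschitz jumps, condition \eqref{e:c1} can be carried along every later path. This bounds the size of the whole reachable set.

\begin{proposition}\label{p:rect}
Assume that the jumps are bi-Lipschitz. Let $v_0$ be regular for $x$, and put $z=F_{v_0}(x)$ and $k=\kappa(x)$. Then $\A(z)$ is covered by countably many Lipschitz images of $k$-dimensional balls, and $\Hk^k|_{\A(z)}\ll R(x,\cdot)$.
\end{proposition}

\begin{proof}
Fix $u_0\in U(z)$. The flow of a locally Lipschitz field is locally bi-Lipschitz. So there are a neighborhood $V$ of $z$ in $E$ and $c>0$ such that $|F_u(y)-F_u(y')|\ge c|y-y'|$ for $y,y'\in V$ and all $u$ near $u_0$. We may assume that these $u$ are admissible at all points of $V$.

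Choose $L$, $r$, $G$ satisfying \eqref{e:c1} for $\Psi_x$ at $v_0$, with $r$ so small that $\Psi_x(v_0+LB)\subset V$. Extend $G\circ(F_u|_V)^{-1}$ to a map $G_u\colon\R^d\to\R^k$ whose Lipschitz constant does not depend on $u$. The map $(v,u)\mapsto F_{vu}(x)$ has rank at most $k$, and it satisfies \eqref{e:c1} at $p=(v_0,u)$ with $G_u$ in place of $G$. If $W$ is a sufficiently small ball about $(v_0,u_0)$, then \eqref{e:c2} holds for all such $p\in W$ and all $q\in W$.

By Lemma~\ref{l:cover}, the set $M=\{F_u(z):(v_0,u)\in W\}$ is contained in $\{F_{(v+L\xi)u'}(x):\xi\in B\}$ for every $(v,u')\in W$. Thus $M$ lies in a Lipschitz image of $B$, and Lemma~\ref{l:minor} gives $\Hk^k|_M\ll R(x,\cdot)$. Countably many such sets $M$ cover $\A(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}: condition \eqref{e:irr}, part (1), and uniqueness]
Let $k$ be the value of $\kappa$ on $D$. Let $M$ be given by Proposition~\ref{p:key} at some $x\in D$, and put $\nu=\Hk^k|_M$. From each $x_0\in D$ some control $a_0$ leads to $x$. Integrating \eqref{e:good} over $a\in Q$ gives $R^2(x_0,\cdot)\ge c'\nu$ with $c'>0$. Hence $\nu\ll R(x_0,\cdot)$ for all $x_0\in D$.

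Fix one such $\nu$ and put $m=\nu R$. Then $m\ll R^2(x_0,\cdot)$ and $mP_t\le e^tm$, which proves \eqref{e:irr}. We also record that
\begin{equation}\label{e:Mm}
\Hk^k|_M\ll m\quad\text{for every set $M$ given by Proposition~\ref{p:key} at a point of $D$.}
\end{equation}

Define $P(t)f$ as the density of $(fm)P_t$. To see strong continuity, note that $P_t$ has norm at most $e^{t/2}$ on $L^2(m)$ and that $P_th\to h$ pointwise as $t\downarrow0$ for bounded continuous $h$. So $P_t$ is strongly continuous on $L^2(m)$. The same is true of its adjoint, which is the restriction of $P(t)$ to a dense subspace of $L^1$. The measure $m$ may be replaced by any equivalent one.

Suppose that the jumps are bi-Lipschitz. For any $x\in D$, the point $z$ of Proposition~\ref{p:rect} has $\A(z)=D$. So $D$ has the asserted covering, and $\Hk^k|_D\ll R(x,\cdot)$ for all $x\in D$. It follows that $\Hk^k|_D\ll m$. Conversely, preimages of $\Hk^k$-null sets under each $F_u$ are $\Hk^k$-null, so $m\ll\Hk^k$ by \eqref{e:paths}. If $\Leb(D)>0$, the covering forces $k=d$. This proves (1).

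Now let $\mu$ be a finite measure on $D$ with $\mu R=\mu$, and let $\mu=\mu_a+\mu_s$ be its Lebesgue decomposition with respect to $m$. Since $\mu_aR\ll m$, we have $\mu_aR\le\mu_a$, and therefore $\mu_sR\ge\mu_s$. As $R$ does not increase mass, $\mu_sR=\mu_s$. By \eqref{e:irr}, $m$ is absolutely continuous with respect to every nonzero $R$-invariant measure. Hence $\mu_s=0$, and $\mu$ is either zero or equivalent to $m$.

If $\eta$ is a finite signed $R$-invariant measure, then $\eta^\pm\le\eta^\pm R$, so both $\eta^+$ and $\eta^-$ are invariant. They are mutually singular, so one of them vanishes. Hence the $R$-invariant signed measures form a space of dimension at most one. This proves the first sentence of (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:global}]
(1) Sufficiency follows from \eqref{e:irr} for the class $D_*$. Conversely, let $\psi\ll R(x,\cdot)$ for all $x$, and choose $x_0\in E$ that minimizes $\kappa$. By Lemma~\ref{l:mono}, $\kappa=\kappa(x_0)$ on $\A(x_0)$. For each $a_0\in U(x_0)$, Proposition~\ref{p:key} at $F_{a_0}(x_0)$ gives a ball $Q$ and a point $y$ that is reachable from every point of the compact set $\Psi_{x_0}(Q)$. Countably many of these sets cover $\A(x_0)$, which carries $\psi$. One of them has positive $\psi$-measure, and so it meets every $\A(x)$. The corresponding $y$ belongs to $D_*$. Then $D_*=\A(y)$ carries $\psi$, and $R(x,D_*)>0$ for all $x$.

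We shall use the following fact. Let $C$ be a Borel set with $R(x,E\setminus C)=0$ for $x\in C$, and let $\mu$ be a finite $R$-invariant measure. Then
\begin{equation}\label{e:abs}
R(x,C)=0\quad\text{for $\mu$-a.e. }x\notin C,
\end{equation}
because $\mu(E\setminus C)=\int_{E\setminus C}R(x,E\setminus C)\,\mu(dx)$. Taking $C=D_*$ completes the proof of (1).

(2) The set $N$ is Borel. Indeed, if $Q$ is a compact set of controls, then $x\mapsto\Leb(\Psi_x(Q))$ is upper semicontinuous on the relatively open set where $Q\subset U(x)$, and countably many sets $Q$ suffice. Also, $\A(x)\subseteq N$ for $x\in N$.

Let $\mu_s$ be the singular part of an invariant probability measure, and let $Z$ be a Lebesgue null set that carries it. Preimages of Lebesgue null sets under $F_u$ are null, so $\mu_s$ is $R$-invariant, by the argument used above. Thus $R(x,E\setminus Z)=0$ for $\mu_s$-a.e.\ $x$. By Proposition~\ref{p:key} this forces $\kappa(x)<d$. For such $x$, Proposition~\ref{p:rect} shows that every regular control leads into $N$, so $R(x,N)>0$. Now \eqref{e:abs} gives $\mu_s(E\setminus N)=0$.

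(3) If $\psi\ll\Leb$ and $\psi\ll R(x,\cdot)$ for all $x$, then every $\A(x)$ carries $\psi$. So $N=\emptyset$, and any point of $E$ in the support of $\psi$ serves as $x_*$.

Conversely, if $N=\emptyset$, then $\kappa\equiv d$ by Proposition~\ref{p:rect}. Take $v_0$ regular for $x_*$, and choose $L$, $r$ and an invertible affine $G$ satisfying \eqref{e:c1}. If $r$ is small, $y$ lies in a small neighborhood $V$ of $x_*$ in $E$, and $v$ lies in a small ball about $v_0$, then the controls $v+L\xi$ are admissible at $y$, and
\[
|G(F_{v+L\xi}(y))-\xi|<3r/4,\qquad\xi\in B .
\]
By the degree, $\{F_{v+L\xi}(y):\xi\in B\}$ contains the open set $M=\{z:|G(z)|<r/4\}$. Lemma~\ref{l:minor} gives $\Leb|_M\ll R(y,\cdot)$ for $y\in V$. Every $\A(x)$ meets $V$, so $R(x,V)>0$. The process is therefore Harris irreducible with $\psi=\Leb|_M$, and $M\subseteq D_*$.

Fix $z\in M$. Each point of $D_*$ has the form $F_u(z)$ with $u\in U(z)$. The map $F_u$ sends a small open neighborhood of $z$ injectively into $D_*$. By invariance of domain, $D_*$ is open.

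Finally, suppose that $g(x_*)=0$, and let $s,\varepsilon>0$. Take $r$ so small that $|\ell(v_0+L\xi)-\ell(v_0)|<\varepsilon$ on $B$. There is $y\in\A(z)$ so close to $x_*$ that both $y$ and $\pi_sy$ lie in $V$. Go from $z$ to $y$, and return to $z$ by a control $v_0+L\xi$, either at once or after following the flow for time $s$. The durations of these two loops differ by a number within $2\varepsilon$ of $s$. Hence $\Gamma$ is dense.
\end{proof}

\section{Asymptotic behavior of the semigroup}\label{s:asym}

In this section the state space is a closed communicating class $D$, and $k$ is the value of $\kappa$ on $D$. We use the following theorem of Foguel \cite{foguel}; see \cite[Chapter III]{eisner} for continuous time. Let $\{P_t\}$ be a strongly continuous semigroup of contractions on a Hilbert space. Then
\[
H_u=\{h:\|P_th\|=\|P_t^*h\|=\|h\|\text{ for all }t\ge0\}
\]
is a closed reducing subspace, on which the semigroup extends to a unitary group. On $H_u^\perp$, both $P_t$ and $P_t^*$ tend weakly to zero.

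The Hilbert space will be $L^2(\lambda)$ for a subinvariant measure $\lambda$. If an invariant probability measure exists, we take it for $\lambda$. Otherwise we use the next lemma, in which the construction is Nummelin's \cite{numm}.

\begin{lemma}\label{l:sub}
If $D$ is locally compact, there is a measure $\lambda$ equivalent to $m$, finite on compact sets, such that $\lambda P_t\le\lambda$ for all $t\geq0$.
\end{lemma}

\begin{proof}
Fix $x_0\in D$ and apply Proposition~\ref{p:key} at $F_{a_0}(x_0)$ for each $a_0\in U(x_0)$. Countably many of the compact sets $\Psi_{x_0}(Q)$ cover $D$. By Baire's theorem, one of them contains a nonempty relatively open set $V$. So $R(y,\cdot)\ge c\nu$ for $y\in V$, where $\nu$ is a probability measure, and $\nu\ll m$ by \eqref{e:Mm}.

The function $s(x)=cR(x,V)/4$ is positive, and it is lower semicontinuous by Fatou's lemma. By \eqref{e:Rn},
\[
S:=\int_0^\infty\tfrac12e^{-t/2}P_t\,dt=\sum_{n\ge1}2^{-n}R^n\ge s\otimes\nu .
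\]
Put $S_0=S-s\otimes\nu$ and $\lambda_0=\sum_{j\ge0}\nu S_0^j$. Since $s\le1-S_01$, a telescoping sum gives $\int s\,d\lambda_0\le1$. Thus $\lambda_0$ is finite on compact sets, and $\lambda_0S\le\lambda_0S_0+\nu=\lambda_0$.

The measure $\lambda=\lambda_0S$ is equivalent to $m$, by \eqref{e:irr}. For compact $C$ put $a(t)=\lambda_0P_t(C)$. Then
\[
b(t):=\lambda P_t(C)=e^{t/2}\int_t^\infty\tfrac12e^{-t'/2}a(t')\,dt'
\]
is finite, and $b\le a$. Therefore $b'=(b-a)/2\le0$ a.e., which gives $\lambda P_t\le\lambda$.
\end{proof}

In both cases $P_t$ is a contraction on $L^2(\lambda)$. For bounded continuous integrable $h$, dominated convergence gives $\langle P_th,h\rangle\to\|h\|^2$ as $t\downarrow0$. Such functions are dense, so the semigroup is strongly continuous. Its adjoint describes the evolution of densities: $(h\lambda)P_t=(P_t^*h)\lambda$.

\begin{proposition}\label{p:unitary}
Every element of $\Gamma$ is a period of the unitary group on $H_u$. If $H_u\ne\{0\}$, then an invariant probability measure exists.
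\end{proposition}

\begin{proof}
For $h\in H_u$ let $h_t=P_t^*h$, extended to $t\in\R$ by the group property. Set all functions equal to zero after explosion. Since $P_sh_{t+s}=h_t$ and $\lambda P_s\le\lambda$,
\begin{equation}\label{e:det}
\int\mathbb{E}_x|h_{t+s}(X(s))-h_t(x)|^2\,\lambda(dx)\le\|h_{t+s}\|^2-\|h_t\|^2=0 .
\end{equation}
Choose a jointly measurable version $h(t,x)$ of $h_t(x)$. By \eqref{e:paths} and Fubini's theorem, for $\lambda$-a.e.\ $x$ and a.e.\ $u\in U(x)$,
\begin{equation}\label{e:shift}
h(t+\ell(u),F_u(x))=h(t,x)\quad\text{for a.e. }t .
\end{equation}

Fix such an $x$, a loop $a_0$ at $x$, and $\varepsilon>0$. Apply Proposition~\ref{p:key} with $x_0=x$. Choose $a\in Q$ with $|\ell(a)-\ell(a_0)|<\varepsilon$ such that \eqref{e:shift} holds for the control $au'$ for a.e.\ $u'\in W'$.

If $y$ is good and $W''\subseteq W'$ is a $\sigma$-compact set of full measure, then $\Psi_y(W'')$ contains $\Hk^k$-almost all of $M$, by \eqref{e:good}. Both $x$ and $F_a(x)$ are good, and $\Hk^k(M)>0$. So there are $u,u'\in W'$ with $F_u(x)=F_{au'}(x)$ such that \eqref{e:shift} holds for both $u$ and $au'$. Consequently $\ell(a)+\ell(u')-\ell(u)$ is a period of $h(\cdot,x)$, and this number is within $2\varepsilon$ of $\ell(a_0)$.

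The periods of a measurable function, taken modulo null sets, form a closed group. That group therefore contains $\Gamma$, for a.e.\ $x$. By continuity in $t$, we get $h_{t+\tau}=h_t$ for all $t$ and all $\tau\in\Gamma$.

For the second assertion let $h\neq0$ and $\eta_t=|h_t|^2\lambda$. By \eqref{e:det}, $\eta_tP_s\le\eta_{t+s}$, and both measures have mass $\|h\|^2$. So they are equal. The group $\Gamma$ contains some $\tau>0$, and $\int_0^\tau\eta_t\,dt$ is a finite nonzero invariant measure.
\end{proof}

To pass from weak to strong convergence we need two lemmas. In both, $\mu=f_*m$ is the invariant probability measure and $\lambda=\mu$. Recall that the Lebesgue decomposition of a kernel can be chosen measurably. Every bounded $h$ with $Rh=h$ a.e.\ is constant. Indeed, $R$ is a contraction on $L^2(\mu)$, so $R^*h=h$, and then $h\mu$ is an $R$-invariant signed measure.

\begin{lemma}\label{l:sing}
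Let $K$ be a substochastic kernel with $\mu K=\mu$ whose bounded invariant functions are $\mu$-a.e.\ constant. Let $\sigma_n(x)$ be the mass of the singular part of $K^n(x,\cdot)$. If for every $x$ some $K^n(x,\cdot)$ is not singular, then $\sigma_n\to0$ $\mu$-a.e.
\end{lemma}

\begin{proof}
Let $K_n$ be the singular part of $K^n$. Since $K$ preserves absolute continuity, $\sigma_{n+j}\le K_n\sigma_j\le\sigma_n$. So $\sigma=\lim\sigma_n$ satisfies $\sigma\le K_n\sigma\le K^n\sigma$. Invariance of $\mu$ gives $\sigma=K\sigma$ a.e., and thus $\sigma$ equals a constant $c<1$ a.e. As $\mu K_n\le\mu$, we have $c\le\int K_n\sigma\,d\mu=c\int\sigma_n\,d\mu\to c^2$. Hence $c=0$.
\end{proof}

The next proof uses the familiar fact that kernel operators map order intervals to relatively compact sets; compare \cite{gg}.

\begin{lemma}\label{l:compact}
For every $h\in L^2(\mu)$ the orbit $\{P_t^*h:t\ge0\}$ is relatively compact in $L^1(\mu)$.
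\end{lemma}

\begin{proof}
Lemma~\ref{l:sing} applies to $K=R$, by \eqref{e:irr}. Fix $x$, and let $Z$ be a $\mu$-null set carrying the singular part of $R(x,\cdot)$. The measures $R^n(x,\cdot)$ and $P_tR(x,\cdot)$ are absolutely continuous with respect to $R(x,\cdot)$. Their singular parts therefore have masses $\sigma_n(x)=R^n(x,Z)$ and $\beta_t(x)=P_tR(x,Z)$. The second is nonincreasing in $t$, because $P_s$ preserves absolute continuity. By \eqref{e:Rn}, $\sigma_{n+1}(x)$ is an average of the numbers $\beta_t(x)$. Hence $\int\beta_t\,d\mu\to0$.

The absolutely continuous part of $P_tR$ has a density in $L^1(\mu\otimes\mu)$, which can be approximated by finite sums of products. It follows that $(P_tR)^*$ maps $\{h:|h|\le1\}$ into the $\int\beta_t\,d\mu$-neighborhood of a compact subset of $L^1(\mu)$. For $|h|\le1$ we have $P_{t+s}^*R^*h=(P_tR)^*P_s^*h$ and $|P_s^*h|\le1$. So the orbit of $R^*h$ is totally bounded. The functions $R^*h$ with $h$ bounded are dense in $L^2(\mu)$, and the lemma follows by approximation.
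\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}, parts (2) and (3)]
Suppose that $D$ is locally compact and carries no invariant probability measure. Then $H_u=\{0\}$ by Proposition~\ref{p:unitary}. Foguel's theorem gives $\int_CP_t^*h\,d\lambda\to0$ for $h\in L^1(\lambda)\cap L^2(\lambda)$ and compact $C$. Sweeping follows by density, and (2) is proved.

Now let $\lambda=\mu$. If $h\perp H_u$, then $P_t^*h\to0$ weakly, and hence in $L^1(\mu)$ by Lemma~\ref{l:compact}. If $\Gamma$ is dense, the group on $H_u$ is trivial, so $H_u$ consists of the constants. Asymptotic stability follows, since $L^2(\mu)$ is dense in $L^1(\mu)$.

Otherwise $\Gamma=\tau\Z$ with $\tau>0$. Fix $x_0\in D$ and set $\chi(F_u(x_0))=\ell(u)\bmod\tau$ for $u\in U(x_0)$. This is well defined, because two paths with the same endpoint can be closed to loops by the same return path. Preimages of closed sets under $\chi$ are $\sigma$-compact, so $\chi$ is Borel. Moreover, $\chi(X(t))=\chi(X(0))+t$ a.s.\ on $\{t<t_\infty\}$. It follows that $\chi$ is uniformly distributed under $\mu$, and that
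\[
P_t^*\rho(\chi)=\rho(\chi-t),\qquad P_t\rho(\chi)=\rho(\chi+t)
\]
for $\rho\in L^2(\R/\tau\Z)$. In particular $\rho(\chi)\in H_u$, and the semigroup is not asymptotically stable.

Conversely, the group on $H_u$ is $\tau$-periodic. So $H_u$ is spanned by functions $h$ with $P_th=e^{i\omega t}h$, where $\omega\in2\pi\Z/\tau$. For such $h$ the function $he^{-i\omega\chi}$ is invariant, hence constant. Thus $H_u$ consists exactly of the functions of $\chi$. We obtain (3) with $\rho(\chi)=\mathbb{E}_\mu(f/f_*\mid\chi)$, first for $f/f_*\in L^2(\mu)$ and then by density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}, part (4)]
Fix $x\in D$ and put $\widehat\Psi(u)=(F_u(x),\ell(u))$ for $u\in U(x)$. Note that if $P_t(x,\cdot)$ is not singular, then neither is $P_{t+s}(x,\cdot)$, because $mP_s\ll m$ and $P_s(y,D)>0$ for all $y$.

Suppose first that $\Gamma\ne\R$. The group $\Gamma$ is $\sigma$-compact, so it is Lebesgue null by Steinhaus' theorem. The durations of the paths from $x$ to a given $y$ lie in one coset of $\Gamma$. Hence the range of $\widehat\Psi$ is null for $m\otimes\Leb$. Its section at time $t$ carries $P_t(x,\cdot)$. Thus $P_t(x,\cdot)\perp m$ for a.e.\ $t$, and therefore for all $t>0$.

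The rank of $\widehat\Psi$ is $k$ or $k+1$. We claim that $\Gamma$ is countable if it is $k$. Take $v_0$ regular for $x$, with $L$, $r$, $G$ as in \eqref{e:c1}. Let $a_0$ be a loop at $x$, and let $a$ be another loop close to $a_0$. Apply Lemma~\ref{l:cover} to the map $(a,v)\mapsto\widehat\Psi(av)$, with $p=(a_0,v_0)$, $q=(a,v_0)$, and $G$ acting on the space variable. We obtain $\xi\in B$ such that
\[
F_{v_0+L\xi}(x)=F_{v_0}(x),\qquad\ell(a)+\ell(v_0+L\xi)=\ell(a_0)+\ell(v_0).
\]
The first equality and \eqref{e:c1} force $\xi=0$, so $\ell(a)=\ell(a_0)$. The duration is therefore locally constant on the set of loops at $x$. That set is separable, and the claim follows.

Now let $\Gamma$ be uncountable, so that $\rk\widehat\Psi=k+1$. Almost every control at which $D\widehat\Psi$ has rank $k+1$ is regular for $x$. Let $A_0$ be the set of these regular controls, and take $A$ and $M$ from Proposition~\ref{p:key}. By the area formula on $(k+1)$-dimensional coordinate slices, the image of $\Leb|_A$ under $\widehat\Psi$ is absolutely continuous with respect to $\Hk^{k+1}$. This image is carried by $M\times\R$. Since $M$ is a compact subset of a Lipschitz image of a $k$-dimensional ball, $\Hk^{k+1}$ coincides on $M\times\R$ with $\Hk^k\otimes\Leb$ \cite[3.2.23]{federer}. By \eqref{e:Mm} and \eqref{e:paths}, the measure $P_t(x,dy)\,dt$ is not singular with respect to $m\otimes\Leb$. So $P_t(x,\cdot)$ is not singular for large $t$, and $\Gamma=\R$ by the first step.

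This holds for every $x\in D$. Hence, for some integer $t$, the absolutely continuous part of $P_t$ is a nonzero kernel operator dominated by $P(t)$.

If $f_*$ exists, the semigroup is asymptotically stable by (3). The bounded invariant functions of $P_1$ are then constant, and Lemma~\ref{l:sing} applies to $K=P_1$. For a.e.\ $x$, the measure $P_n(x,\cdot)$ has mass one and its singular mass tends to zero. Applying asymptotic stability to its absolutely continuous part gives convergence in total variation.
\end{proof}

\section{Gene expression with bursting and two further examples}\label{s:ex}

\subsection{A two-stage model with Lipschitz kinetics}

Let $x_1$ and $x_2$ be the amounts of mRNA and protein, and let $E=[0,\infty)^2$. Between bursts,
\[
x_1'=-\gamma_1(x_1),\qquad x_2'=\beta(x_1)-\gamma_2(x_2).
\]
The functions $\gamma_1$, $\gamma_2$, $\beta$ on $[0,\infty)$ are locally Lipschitz and nondecreasing, and they vanish exactly at $0$. Bursts $T_\theta(x)=(x_1+\theta,x_2)$ occur with a positive continuous intensity, and $\theta$ has a positive continuous density on $(0,\infty)$. The jumps are bi-Lipschitz.

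Every trajectory of the flow tends to the equilibrium $0$, so $0$ lies in the closure of each $\A(x)$. Every positive value of $x_1$ can be reached, and $\beta$ is not constant on $(0,\infty)$. Hence $x_2$ is not constant along some admissible path from $x$, and it runs there through an interval $J$. One more burst then produces all points of a set $(K,\infty)\times J$. The image of this set under $\pi_1$ has positive area and lies in $\A(x)$. Thus $N=\emptyset$.

By Theorem~\ref{t:global}(3), $D_*$ is an open class with a dense period group. By Theorem~\ref{t:main}, the semigroup on $L^1(D_*,\Leb)$ is either sweeping or asymptotically stable. In the second case its invariant density is positive a.e.\ on $D_*$, and it gives the only invariant probability measure on $E$.

The second case occurs, for example, when $\varphi$ is bounded, the mean burst size is finite, $\gamma_i(x)\ge cx$ with $c>0$, and $\beta(x)\le Cx$. Then $Kx_1+x_2$ is a Lyapunov function for large $K$, and the Krylov--Bogolyubov argument yields an invariant probability measure. With linear rates this is the model of \cite[Section 5]{btk}. None of the Jacobians computed there is needed, and the rates need not be of class $C^1$ on any interval.

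\subsection{Asymptotic stability with singular transition probabilities}

Let $E=(0,\infty)$, $g(x)=x$ and $\varphi(x)=x$. Let $T_\theta(x)=\theta x$, where $\theta$ is chosen from a finite set $\Theta\subset(0,1)$ with constant positive probabilities. Then $E$ is a closed communicating class, and $\Gamma$ is generated by the numbers $\log\theta$. The Lyapunov function $x+1/x$ excludes explosion and sweeping.

For $\Theta=\{1/2\}$, Theorem~\ref{t:main} gives the periodic behavior known from models of equal cell division \cite{bdg}. For $\Theta=\{1/2,1/3\}$, the group $\Gamma$ is countable and dense. The semigroup is then asymptotically stable although all transition probabilities are singular. So all three types of period group occur, the case $\Gamma=\R$ being that of partially integral semigroups.

\subsection{H\"older continuity is not enough}

Fix $\alpha\in(0,1)$. Let $c_0\colon[0,1]\to[0,1]$ be the Cantor function of the symmetric Cantor set with ratio $\delta=2^{-1/\alpha}$. It is H\"older continuous with exponent $\alpha$. For an angle $\omega\in[-\pi,\pi]$ put $c(\omega)=c_0(|\omega|/\pi)$. If $\omega$ is uniformly distributed, then $c(\omega)$ is a.s.\ a dyadic rational. Its law $q$ has $2^{j-1}$ atoms of mass $(1-2\delta)\delta^{j-1}$ for each $j\ge1$, so it has finite entropy $H$.

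Choose a rational $\varepsilon\in(0,e^{-2H})$ and put $b=1/(1-\varepsilon)$. Let $E$ be the annulus with coordinates $(\omega,y)$, where $0\le y\le b$ and the radius is $1+y$. The flow is rotation at unit speed, $\varphi\equiv1$, and the only jump is
\[
T(\omega,y)=(\omega,\ \varepsilon y+c(\omega)).
\]
The map $T$ is injective and nonsingular. Both $T$ and its inverse are H\"older continuous with exponent $\alpha$. Since $c$ takes all values in $[0,1]$, every reachable set contains the open annulus, which is a closed communicating class.

Nevertheless, $y(t)$ is a.s.\ rational if and only if $y(0)$ is. So the process is not Harris irreducible on this class, and \eqref{e:irr} fails.

The process is Feller on a compact space, so it has invariant probability measures. We show that none of them has a density. In a stationary version, let $c_1,\dots,c_n$ be the values of $c$ at the last $n$ jumps. The angle is uniform and independent of the jump times, so each $c_j$ has law $q$. By Markov's inequality, $-\sum_j\log q(c_j)\le2nH$ with probability at least $1/2$. At most $e^{2nH}$ sequences satisfy this bound, and each of them confines $y$ to an interval of length $\varepsilon^nb$. Thus the law of $y$ gives mass at least $1/2$ to a set of length at most $b(\varepsilon e^{2H})^n$, which tends to zero. Hence Theorem~\ref{t:global}(2) fails as well.

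\end{document}
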